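# A short proof that backscattering recovers singularities up to half a derivative

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reyes and Ruiz proved that, in dimensions two and three, a compactly supported potential $q\in W^{\alpha,2}$, $\alpha\ge0$, differs from its backscattering Born approximation by a function in $W^{\beta,2}+C^\infty$, for every $\beta<\alpha+\frac12$. We give a short, self-contained proof. We show that the Fourier transform of $qu$, where $u$ is any high-energy scattering solution, is dominated by a translate of one fixed function. This reduces the whole nonlinear problem to a single bilinear inequality with a positive kernel. In dimension three the same argument gives the larger range $\beta<\alpha+\min\{1,\frac{1+\alpha}2\}$.

## 1. Introduction

Let $n\in\{2,3\}$, and let $q\in L^2(\mathbb R^n)$ be compactly supported and possibly complex valued. For $k>0$ and $\theta\in S^{n-1}$, the outgoing scattering solution of $(\Delta+q+k^2)u=0$ is the locally bounded solution of the Lippmann–Schwinger equation

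$$u=e^{ik\theta\cdot x}+E_k*(qu),\qquad 
E_k(x)=\begin{cases}\frac i4H^{(1)}_0(k|x|),&n=2,\\[2pt] \dfrac{e^{ik|x|}}{4\pi|x|},&n=3.\end{cases}\tag{1}$$

It exists and is unique for large $k$, as Lemma 2 will show again. With $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, the scattering amplitude is $A(\theta',\theta,k)=\widehat{qu}(k\theta')$. The backscattering Born approximation $q_B$ is defined by

$$\widehat{q_B}(\eta)=A(-\theta,\theta,k),\qquad \eta=-2k\theta .$$

As in [9, 4], only large $|\eta|$ matters, because a distribution with compactly supported Fourier transform is a smooth function. The sign convention for $q$ in (1) plays no role below.

**Theorem 1** (Reyes–Ruiz [9, Theorem 1]). *Let $n\in\{2,3\}$ and $\alpha\ge0$, and let $q\in W^{\alpha,2}(\mathbb R^n)$ be compactly supported. Then $q-q_B\in W^{\beta,2}(\mathbb R^n)+C^\infty(\mathbb R^n)$ for every $\beta<\alpha+\frac12$.*

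### Previous results

The earlier proofs expand $q_B-q$ in the Born series $\sum_{j\ge2}Q_j(q)$ and prove smoothing estimates for its terms.

Following work of Ola, Päivärinta and Serov [6] in the plane, Ruiz and Vargas [7] estimated $Q_2$ for $n=2,3$ and $Q_3$ for $n=3$. Reyes [8] estimated $Q_3$ for $n=2$. Reyes and Ruiz [9] completed the proof with a long analysis of $Q_4$, a bound for the tail of the series, and a Leibniz formula for large $\alpha$. In [7, 8, 9] the low-order terms are split into integrals over spheres and principal value integrals, which are then decomposed dyadically.

Beltiţă and Melin [1] treated a modified backscattering transform in odd dimensions. For $n=3$ they gain $a$ derivatives when $a\le\alpha$ and $a<1$.

For $q_B$ itself, Meroño [4] obtained every gain $\beta-\alpha<\min\{1,\alpha-\frac{n-3}2\}$, for $n\ge2$, $\alpha\ge0$ and $\alpha>\frac{n-3}2$. He also showed that for $n=3$ the gain cannot exceed $\min\{1,\alpha+\frac12\}$, and in [5] he proved more for radial potentials. The theorem of [4] contains Theorem 1 except when $n=3$ and $0\le\alpha<\frac12$. Meroño notes that his bound for the tail makes the analysis of $Q_4$ in [9] unnecessary.

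The simplest complete proof of Theorem 1 known to me therefore combines the results of [4] with the quadratic and cubic estimates of [7].

### What is new

The main new step is Lemma 2, a pointwise bound for $\widehat{qu}$ that is uniform in the energy and in the incident direction. Because of it, *no smoothing estimate is needed for any term of order three or higher*.

What remains is one bilinear inequality. For $n=2$ it is the Cauchy–Schwarz inequality. For $n=3$ it is Lemma 3, which we prove by a linear change of variables.

All $\alpha\ge0$ are treated at once. The proof has no principal values, no integrals over the spheres mentioned above, and no maximal functions. It uses no trace, restriction or $L^p$ resolvent theorems. Apart from basic Fourier analysis, the only quoted fact is the classical bound $|H_0^{(1)}(r)|\le Cr^{-1/2}$ for $r>0$.

A few more lines give the following improvement.

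**Theorem 2.** *If $n=3$, the conclusion of Theorem 1 holds for every $\beta<\alpha+\min\{1,\frac{1+\alpha}{2}\}$.*

For $0<\alpha<1$ this exceeds the gain $\max\{\frac12,\alpha\}$ that [9] and [4] give for general potentials. I do not claim that it is optimal in that range.

Several ingredients are borrowed:

- Working with the Fourier transform of (1) is classical; see Faddeev [3] and, for backscattering, Eskin and Ralston [2].
- Truncating the kernel by means of the support of $q$, and then applying Cauchy–Schwarz in frequency, follows Beltiţă and Melin [1].
- Lemma 3 is a relative of the spherical estimate of Ruiz and Vargas [7]. It shares their plan of applying Cauchy–Schwarz and then integrating first in $\eta$.

**Notation.** We put $\langle\xi\rangle=1+|\xi|$, so that

$$\langle\xi+\tau\rangle\le\langle\xi\rangle\langle\tau\rangle. \tag{2}$$

We write $\|F\|_{(\alpha)}=\|\langle\cdot\rangle^\alpha F\|_2$. Thus $q\in W^{\alpha,2}$ means $\|\hat q\|_{(\alpha)}<\infty$. Constants in $\lesssim$ depend only on the exponents and on the support of $q$. Throughout, $\eta=-2k\theta$ and $|\eta|\ge1$.

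## 2. The equation in frequency space

Fix a radial function $\chi\in C_c^\infty(\mathbb R^n)$ that equals $1$ on a ball about the origin of radius larger than $\operatorname{diam}\operatorname{supp}q$. If we multiply (1) by $q$, the kernel $E_k$ is evaluated only at differences of points of $\operatorname{supp}q$. Hence $f=qu\in L^2$ satisfies

$$f=q\,\big(e^{ik\theta\cdot x}+(\chi E_k)*f\big).\tag{3}$$

Conversely, any solution $f\in L^2$ of (3) is supported in $\operatorname{supp}q$, and $u=e^{ik\theta\cdot x}+E_k*f$ solves (1) with $qu=f$. Define

$$t_\eta(\xi)=\hat f(\xi+k\theta),\qquad m_\eta(\xi)=(2\pi)^{-n}\,\widehat{\chi E_k}(\xi+k\theta).$$

The Fourier transform of (3) is

$$t_\eta=\hat q+\hat q*(m_\eta t_\eta).\tag{4}$$

Both sides are continuous functions, and $t_\eta(\eta)=\hat f(-k\theta)=\widehat{q_B}(\eta)$. Therefore

$$\widehat{q_B}(\eta)-\hat q(\eta)=\int\hat q(\eta-\xi)\,m_\eta(\xi)\,t_\eta(\xi)\,d\xi.\tag{5}$$

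**Lemma 1.** *If $n=2$, then $\|m_\eta\|_2+\|m_\eta\|_\infty\lesssim|\eta|^{-1/2}$. If $n=3$, then*

$$\|m_\eta\|_2\lesssim1,\qquad |m_\eta(\xi)|\lesssim\frac1{|\eta|+|\xi\cdot(\eta-\xi)|}.$$

*Proof.* For $n=2$ we have $|\chi E_k|\lesssim k^{-1/2}|\chi(x)|\,|x|^{-1/2}$, and $\chi(x)|x|^{-1/2}\in L^1\cap L^2$. This gives both bounds.

For $n=3$, the $L^2$ bound holds because $\chi(x)/|x|\in L^2(\mathbb R^3)$. For the pointwise bound, put

$$\rho=|\xi+k\theta|,\qquad s(r)=\frac{\sin\rho r}{\rho},$$

with $s(r)=r$ if $\rho=0$. In polar coordinates,

$$M:=(2\pi)^3m_\eta(\xi)=\int_0^\infty e^{ikr}\chi(r)s(r)\,dr.$$

We have $(\chi s)(0)=0$, $(\chi s)'(0)=1$ and $s''=-\rho^2s$. Integrating by parts once, respectively twice, gives

$$-ikM=\int_0^\infty e^{ikr}(\chi s)'\,dr,\qquad
(\rho^2-k^2)M=1+\int_0^\infty e^{ikr}(\chi''s+2\chi's')\,dr .$$

Since $|s(r)|\le r$ and $|s'(r)|\le1$, both right sides are bounded uniformly in $k$ and $\rho$. Finally, $k=|\eta|/2$ and $\rho^2-k^2=-\xi\cdot(\eta-\xi)$. ∎

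## 3. One majorant for all scattering solutions

**Lemma 2.** *Let $q$ be as in Theorem 1. There are $R\ge1$ and a function $G\ge|\hat q|$ with $\|G\|_{(\alpha)}<\infty$ such that, for every $|\eta|\ge R$, equation (4) has a unique solution $t_\eta\in L^2$, and*

$$|t_\eta|\le G\quad\text{almost everywhere.}$$

*Proof.* We first write $|\hat q|=hF$, where $0<h\le1$, $h$ tends to zero at infinity, and $\|F\|_{(\alpha)}<\infty$. To do so, choose radii $0=r_0<r_1<\cdots\to\infty$ such that

$$\int_{|\xi|\ge r_j}\langle\xi\rangle^{2\alpha}|\hat q|^2\,d\xi\le8^{-j}\qquad(j\ge1),$$

and let $h=2^{-j}$ on $r_j\le|\xi|<r_{j+1}$. Fix $\varepsilon>0$ with $\varepsilon\|F\|_{(\alpha)}\le\frac12$.

For every $\zeta\in\mathbb R^n$ and every $j$,

$$\int h(\zeta-\xi)^2|m_\eta(\xi)|^2\,d\xi\le|B(0,r_j)|\,\|m_\eta\|_\infty^2+4^{-j}\|m_\eta\|_2^2 .$$

By Lemma 1, $\|m_\eta\|_2$ is bounded and $\|m_\eta\|_\infty\to0$ as $|\eta|\to\infty$. Choosing first $j$ and then $R$ large, we make the right side at most $\varepsilon^2$ for all $|\eta|\ge R$.

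For such $\eta$, let $S\varphi=\hat q*(m_\eta\varphi)$. By Cauchy–Schwarz,

$$|S\varphi(\zeta)|^2\le\Big(\int h(\zeta-\xi)|m_\eta(\xi)|\cdot F(\zeta-\xi)|\varphi(\xi)|\,d\xi\Big)^2\le\varepsilon^2\,\big(F^2*|\varphi|^2\big)(\zeta).\tag{6}$$

Integrating (6) shows that $S$ has norm at most $\frac12$ on $L^2$. So (4) has the unique solution $t_\eta=\sum_{j\ge0}S^j\hat q$.

Let $\Phi_j$ be the convolution of $j+1$ copies of $F^2$. Starting from $|\hat q|\le F$ and iterating (6), we get $|S^j\hat q|\le\varepsilon^j\Phi_j^{1/2}$. Hence both $|\hat q|$ and $|t_\eta|$ are bounded by

$$G:=\sum_{j\ge0}\varepsilon^j\,\Phi_j^{1/2},$$

which does not depend on $\eta$. By (2) and Tonelli's theorem, $\int\langle\xi\rangle^{2\alpha}\Phi_j\,d\xi\le\|F\|_{(\alpha)}^{2(j+1)}$. Therefore

$$\|G\|_{(\alpha)}\le\sum_{j\ge0}\varepsilon^j\|F\|_{(\alpha)}^{j+1}\le2\|F\|_{(\alpha)}.\qquad ∎$$

## 4. A bilinear inequality in three dimensions

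**Lemma 3.** *Let $\frac34<\gamma<1$. For nonnegative $f,g\in L^2(\mathbb R^3)$, put*

$$B(f,g)(\eta)=\int_{\mathbb R^3}\frac{f(\xi)\,g(\eta-\xi)}{|\xi\cdot(\eta-\xi)|^{\gamma}}\,d\xi .$$

*Then*

$$\int_{\mathbb R^3}|\eta|^{4\gamma-3}B(f,g)(\eta)^2\,d\eta\lesssim\|f\|_2^2\,\|g\|_2^2 .$$

*Proof.* The substitution $\xi\mapsto\eta-\xi$ exchanges $f$ and $g$. So it suffices to estimate the part of $B$ where $|\xi|\le|\eta-\xi|$. We split it according to the angle between $\xi$ and $\eta-\xi$.

*Angles outside $(\frac\pi3,\frac{2\pi}3)$.* Here $|\xi\cdot(\eta-\xi)|\ge\frac12|\xi||\eta-\xi|$. By Cauchy–Schwarz, the square of this part is at most a constant times

$$(f^2*g^2)(\eta)\int\frac{d\xi}{|\xi|^{2\gamma}|\eta-\xi|^{2\gamma}}=C\,|\eta|^{3-4\gamma}(f^2*g^2)(\eta).$$

The equality follows by rotation and scaling, and $C<\infty$ because $2\gamma<3<4\gamma$. Since $\int f^2*g^2=\|f\|_2^2\|g\|_2^2$, this part satisfies the estimate.

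*Angles in $(\frac\pi3,\frac{2\pi}3)$.* Partition $\mathbb R^3\setminus\{0\}$ into finitely many cones, so that any two vectors in the same cone make an angle of at most $\frac\pi6$. Fix one such cone $\Gamma$. It suffices to estimate the integral $B_\Gamma(\eta)$ over

$$D(\eta)=\Big\{\xi\in\Gamma:\ |\xi|\le|\eta-\xi|,\ \ \tfrac\pi3<\angle(\xi,\eta-\xi)<\tfrac{2\pi}3\Big\}.$$

Apply Cauchy–Schwarz with the weight $|\xi|^\gamma$, and substitute $\tau=\eta-\xi$ in the second factor:

$$B_\Gamma(\eta)^2\le\int_{\xi\in D(\eta)}\frac{|\xi|^\gamma f(\xi)^2}{|\xi\cdot(\eta-\xi)|^\gamma}\,d\xi\ \int_{\eta-\tau\in D(\eta)}\frac{g(\tau)^2}{|\eta-\tau|^\gamma\,|\tau\cdot(\eta-\tau)|^\gamma}\,d\tau .$$

By Tonelli's theorem, it is enough to bound

$$J=\int_\Omega|\eta|^{4\gamma-3}\left(\frac{|\xi|}{|\xi\cdot(\eta-\xi)|\;|\tau\cdot(\eta-\tau)|\;|\eta-\tau|}\right)^{\gamma}d\eta$$

uniformly in $\xi,\tau\ne0$, where $\Omega=\{\eta:\ \xi\in D(\eta),\ \eta-\tau\in D(\eta)\}$.

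We may assume that $\Omega$ is nonempty. Let $\eta\in\Omega$ and $\xi'=\eta-\tau$. Then $|\xi'|\le|\tau|$ and $\frac\pi3<\angle(\xi',\tau)<\frac{2\pi}3$. It follows that $\eta\cdot\tau=|\tau|^2+\xi'\cdot\tau\ge\frac12|\tau|^2$, and so

$$\tfrac12|\tau|\le|\eta|\le2|\tau|.$$

Also, $\xi$ and $\xi'$ both lie in $\Gamma$, so $\frac\pi6<\angle(\xi,\tau)<\frac{5\pi}6$.

Let $\nu$ be a unit vector orthogonal to $\xi$ and $\tau$, and use the linear coordinates

$$y_1=\eta\cdot\frac{\xi}{|\xi|},\qquad y_2=\eta\cdot\frac{\tau}{|\tau|},\qquad y_3=\eta\cdot\nu .$$

Their Jacobian has absolute value $\sin\angle(\xi,\tau)\ge\frac12$. On $\Omega$ we have $|y_i|\le2|\tau|$, and

$$|\xi\cdot(\eta-\xi)|=|\xi|\,\big|y_1-|\xi|\big|,\qquad|\tau\cdot(\eta-\tau)|=|\tau|\,\big|y_2-|\tau|\big|,\qquad|\eta-\tau|\ge|y_3| .$$

The integral is thus bounded by a product of three one-dimensional integrals. As $\gamma<1$,

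$$J\lesssim|\tau|^{4\gamma-3}\,|\tau|^{-\gamma}\left(\sup_{c\in\mathbb R}\int_{-2|\tau|}^{2|\tau|}\frac{dy}{|y-c|^\gamma}\right)^3\lesssim|\tau|^{3\gamma-3}\,|\tau|^{3(1-\gamma)}=1.\qquad ∎$$

## 5. Proof of Theorem 1

Take $R$ and $G$ from Lemma 2, and put $H=\langle\cdot\rangle^\alpha G\in L^2$. The frequencies $|\eta|\le R$ contribute a smooth function to $q-q_B$, so we must show that

$$\int_{|\eta|\ge R}\langle\eta\rangle^{2(\beta-\alpha)}I(\eta)^2\,d\eta<\infty,\qquad\text{where } I(\eta)=\langle\eta\rangle^\alpha\,|\widehat{q_B}(\eta)-\hat q(\eta)|.\tag{7}$$

By (5), Lemma 2 and (2),

$$I(\eta)\le\int H(\xi)\,H(\eta-\xi)\,|m_\eta(\xi)|\,d\xi\qquad(|\eta|\ge R).$$

If $n=2$, Cauchy–Schwarz and Lemma 1 give $I(\eta)^2\lesssim|\eta|^{-1}(H^2*H^2)(\eta)$. Since $H^2*H^2\in L^1$, this proves (7), even for $\beta=\alpha+\frac12$.

If $n=3$, choose $\gamma\in(\frac34,1)$ with $2(\beta-\alpha)\le4\gamma-3$. This is possible because $\beta-\alpha<\frac12$. Since $1+x\ge x^\gamma$ for $x\ge0$, Lemma 1 gives $|m_\eta(\xi)|\lesssim|\xi\cdot(\eta-\xi)|^{-\gamma}$. Hence $I\lesssim B(H,H)$, and (7) follows from Lemma 3. ∎

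## 6. Proof of Theorem 2

This section is not needed for Theorem 1. We keep the notation of Section 5 and again prove (7). By the hypothesis on $\beta$, we can choose $\sigma$ and $\gamma$ with

$$0\le\sigma\le\alpha,\qquad\sigma<1,\qquad\tfrac34<\gamma<1,\qquad2(\beta-\alpha)\le\sigma+4\gamma-3 .$$

Let $\mu(\xi)=(|\eta|+|\xi\cdot(\eta-\xi)|)^{-1}$. By (5) and Lemmas 1 and 2,

$$|\widehat{q_B}(\eta)-\hat q(\eta)|\lesssim\int G(\xi)\,G(\eta-\xi)\,\mu(\xi)\,d\xi .$$

The integrand is invariant under $\xi\mapsto\eta-\xi$. At the cost of a factor $2$ we may therefore restrict to $|\xi|\le|\eta-\xi|$, where $\langle\eta\rangle\le2\langle\eta-\xi\rangle$. Since $G(\xi)\le|\xi|^{-\sigma}H(\xi)$, we obtain

$$I(\eta)\lesssim\int|\xi|^{-\sigma}H(\xi)\,H(\eta-\xi)\,\mu(\xi)\,d\xi=I_1(\eta)+I_2(\eta),$$

where $I_1$ is the integral over $|\xi|^2\ge|\eta|$ and $I_2$ is the integral over $|\xi|^2<|\eta|$.

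We have $I_1\le|\eta|^{-\sigma/2}B(H,H)$, so $I_1$ satisfies (7) by Lemma 3.

For $I_2$, write $\xi=\xi_\perp+z\,\eta/|\eta|$ with $\xi_\perp\cdot\eta=0$. When $|\xi|^2<|\eta|$,

$$|\eta|\,|z|=|\xi\cdot\eta|\le|\xi\cdot(\eta-\xi)|+|\xi|^2\le\mu(\xi)^{-1}.$$

Hence $\mu(\xi)\le2|\eta|^{-1}(1+|z|)^{-1}$. By Cauchy–Schwarz,

$$I_2(\eta)^2\lesssim\frac{(H^2*H^2)(\eta)}{|\eta|^2}\int_{\mathbb R}\frac{dz}{(1+|z|)^2}\int_{|\xi_\perp|^2<|\eta|}\frac{d\xi_\perp}{|\xi_\perp|^{2\sigma}}\lesssim\frac{(H^2*H^2)(\eta)}{|\eta|^{1+\sigma}} .$$

As $2(\beta-\alpha)\le1+\sigma$, the term $I_2$ also satisfies (7). ∎
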